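# A Direct Proof of the Reconstruction Theorem for Geodesic Subspaces of $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasy, Komendarczyk, Majhi and Wenk showed that a geodesic subspace of $\mathbb R^N$ with finite distortion and positive convexity radius has its homology and homotopy groups determined by two nested Vietoris–Rips complexes of a nearby sample. We give a short, self-contained proof of this theorem with the same constants. The proof consists of two explicit maps and two explicit homotopies. It needs neither Hausmann's theorem nor a nerve theorem, and it involves only the two complexes in the statement. The argument also applies to Čech complexes. Finally, an example shows that the planar geometric reconstruction stated in the same paper requires a further hypothesis.

## 1. Introduction

A point cloud sampled near an unknown shape is usually studied through simplicial complexes built on its points. A single complex may contain cycles that the shape does not have. A standard remedy is to use two scales and keep only the classes that survive from the smaller to the larger [2].

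Fasy, Komendarczyk, Majhi and Wenk [3] justified this procedure for a geodesic subspace $X\subseteq\mathbb R^N$ in terms of its distortion $\delta$ and convexity radius $\rho$. Their main theorem says that if a finite sample $S$ satisfies
$$d_H(X,S)<\frac{\varepsilon}{4}<\frac{\rho}{2\delta(3\delta+2)},$$
then the homology of $X$ is the image of the map induced by the inclusion of Vietoris–Rips complexes $\mathcal R_\varepsilon(S)\subseteq\mathcal R_{(3\delta+1)\varepsilon/2}(S)$. No compactness, smoothness or curvature bound is assumed. In this paper we derive that theorem directly from the definitions of $\delta$ and $\rho$.

### 1.1. Review of Related Works

The proof in [3] rests on Hausmann's theorem [6]: at scales below $\rho$, the infinite Vietoris–Rips complex on all points of $X$, in the length metric, is homotopy equivalent to $X$. The other routes known to us replace Hausmann's proof with a later one. Table 1 compares them.

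| Route | Setting | Main tools |
|---|---|---|
| Fasy et al. [3] | geodesic spaces, scales below $\rho$ | Hausmann's theorem, its compatibility with inclusions, a chain of five complexes |
| The same chain, with Virk [13] | geodesic spaces, stated for scales up to $\rho/2$ | convex open covers, functorial Dowker duality and nerve theorem |
| The same chain, with metric thickenings [1, 11] | curvature bounded above | means of measures, comparison of thickenings with complexes [4] |
| Theorem 3.3 | geodesic spaces, scales below $\rho$ | geodesic coning, the triangle inequality |

*Table 1. Routes to the reconstruction theorem. Scales refer to the length metric.*

**Hausmann's theorem.** Hausmann maps a Vietoris–Rips complex to $X$ by coning along geodesics, one vertex at a time. We borrow this construction, and Lemma 3.2 proves everything we need about it. Similar distance estimates for it appear in [7, Lemma 4.9]. The substantial part of Hausmann's theorem, that the map is a homotopy equivalence, is neither used nor reproved here.

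**Maps to and from a complex.** Pairing a partition of unity with a map extended from the vertices is the classical way to dominate an absolute neighborhood retract by a polyhedron. See Hanner [5], and Petersen [12] for a quantitative use. In the Vietoris–Rips literature, the argument closest to ours is that of Adamaszek, Adams and Frick [1]. They combine a Karcher mean with a linear homotopy in a space of measures on a Riemannian manifold. Partitions of unity and linear homotopies also occur in the Čech argument of [3], where they accompany the nerve theorem.

**Reconstruction at one scale.** Latschev's theorem [10] and its extensions [9, 11] recover the homotopy type from a single complex. They require an upper curvature bound and a sample metric that approximates the length metric, so they do not contain the theorem considered here.

### 1.2. Our Contribution

A partition of unity gives a map $f$ from $X$ to a complex on $S$, and geodesic coning gives a map $g$ back. The obstacle to showing that they are homotopy inverses is that the straight-line homotopy from the identity to $fg$ may leave the complex. Our observation is that this obstacle need not be overcome. The theorem supplies a second, larger complex, and the homotopy stays inside it. This removes the intrinsic complexes from the proof, together with the theorems needed to identify their homotopy types.

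Section 2 gives the definitions. Section 3 proves the main theorem at full strength (Theorem 3.3 and Remark 3.4). It also gives a Čech version, whose constants differ slightly from those printed in [3] (Theorem 3.5 and Remark 3.6). Section 4 gives a counterexample to the planar shadow statement of [3], which is independent of the main theorem.

## 2. Notation and Background

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for the open Euclidean ball, and $d_H$ for the Hausdorff distance.

### 2.1. Geodesic Subspaces, Distortion, Convexity Radius

For $x,y\in X\subseteq\mathbb R^N$, let $d_L(x,y)$ be the infimum of the lengths of paths in $X$ from $x$ to $y$. A rectifiable path attaining the infimum is a *geodesic*. The set $X$ is a *geodesic subspace* if any two of its points are joined by a geodesic.

**Definition 2.1 (Distortion).** The distortion of $X$ is the least $\delta\in[1,\infty]$ such that
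$$\|x-y\|\le d_L(x,y)\le\delta\|x-y\|\qquad\text{for all distinct }x,y\in X.$$

When $\delta$ is finite, the two metrics define the same topology on $X$.

**Definition 2.2 (Convexity Radius [6, 3]).** The convexity radius $\rho\in[0,\infty]$ is the supremum of the numbers $r$ with the following properties.

- **(i)** Points at $d_L$-distance less than $2r$ are joined by exactly one geodesic.
- **(ii)** If $x,y,z$ have pairwise $d_L$-distances less than $r$, then every point $u$ of the geodesic from $x$ to $y$ satisfies $d_L(u,z)\le\max\{d_L(x,z),d_L(y,z)\}$.
- **(iii)** Unit-speed geodesics $\gamma,\gamma'$ with a common initial point satisfy $d_L(\gamma(ts),\gamma'(ts'))\le d_L(\gamma(s),\gamma'(s'))$ whenever $0\le s,s'<r$ and $0\le t\le1$.

All inequalities involving $r$ are strict, so these properties hold for $r=\rho$ as well. If $d_L(x,y)<\rho$, we write $[x,y]_t$ for the point at fraction $t$ of the way along the geodesic from $x$ to $y$.

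### 2.2. Simplicial Complexes

Let $S\subseteq\mathbb R^N$ be finite. The simplices of the *Vietoris–Rips complex* $\mathcal R_\alpha(S)$ are the nonempty subsets of $S$ of Euclidean diameter at most $\alpha$. Those of the *Čech complex* $\mathcal C_\alpha(S)$ are the nonempty subsets that lie in an open Euclidean ball of radius $\alpha$.

We identify a complex $K$ on $S$ with its geometric realization in $\mathbb R^S$, where the vertex $s$ is the basis vector $e_s$. A point of $K$ is then a probability vector $a$ whose support $\operatorname{supp}a$ is a simplex. We write $|\sigma|$ for the closed geometric simplex spanned by $\sigma$.

## 3. Topological Reconstruction

Throughout this section, $X$ is a geodesic subspace with $\delta<\infty$ and $\rho>0$. We first record one consequence of property (iii) and one of property (ii).

**Lemma 3.1 (Continuity of Geodesics).** *The point $[x,y]_t$ depends continuously on $(x,y,t)$, where $d_L(x,y)<\rho$ and $0\le t\le 1$.*

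*Proof.* For $(x',y')$ near $(x,y)$, both $d_L(x,y')$ and $d_L(x',y')$ are less than $\rho$. Change $y$ to $y'$, then $x$ to $x'$, then $t$ to $t'$. Property (iii) bounds the first change, using geodesics issuing from $x$, and the second, using geodesics issuing from $y'$. Hence
$$d_L\big([x,y]_t,[x',y']_{t'}\big)\le d_L(y,y')+d_L(x,x')+|t-t'|\,d_L(x',y').\qquad\square$$

**Lemma 3.2 (Geodesic Coning).** *Let $K$ be a complex on $S$, and let $p:S\to X$ satisfy $d_L(p(u),p(v))<\rho$ for every edge $\{u,v\}$ of $K$. Then there is a continuous map $g:K\to X$ such that, for every simplex $\sigma$, every $a\in|\sigma|$ and every $z\in X$,*
$$d_L(g(a),z)\le\max_{v\in\sigma}d_L(p(v),z)\qquad\text{whenever this maximum is less than }\rho.\tag{1}$$

*Proof.* Order $S$, set $g(e_v)=p(v)$, and proceed by induction on dimension. Let $v$ be the last vertex of a simplex $\sigma$ of positive dimension, and let $\tau=\sigma\setminus\{v\}$. For $b\in|\tau|$, inequality (1) for $\tau$ with $z=p(v)$ gives $d_L(g(b),p(v))<\rho$. We may therefore define
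$$g\big((1-t)b+te_v\big)=[g(b),p(v)]_t.$$
The right side is continuous in $(b,t)$ by Lemma 3.1 and is independent of $b$ at $t=1$. It thus defines a continuous map on the cone $|\sigma|$. This map agrees with the earlier definition on $|\tau|$, where $t=0$. It also agrees on the proper faces containing $v$, since $v$ is their last vertex too.

Suppose the maximum in (1) is $m<\rho$. Then $p(v)$ and, by induction, $g(b)$ are within distance $m$ of $z$. By (ii), so is $[g(b),p(v)]_t$. $\square$

### 3.1. Homology Groups via Vietoris–Rips Complex

**Theorem 3.3 (Reconstruction via Rips Complex [3]).** *Let $X\subseteq\mathbb R^N$ be a geodesic subspace with finite distortion $\delta$ and positive convexity radius $\rho$. Suppose that $S\subseteq\mathbb R^N$ is finite and*
$$d_H(X,S)<\frac{\varepsilon}{4}<\frac{\rho}{2\delta(3\delta+2)}.$$
*Let $j:\mathcal R_\varepsilon(S)\hookrightarrow\mathcal R_{(3\delta+1)\varepsilon/2}(S)$ be the inclusion. Then, for every $k\ge0$,*
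$$H_k(X)\cong\operatorname{im}\Big(j_*:H_k(\mathcal R_\varepsilon(S))\to H_k\big(\mathcal R_{(3\delta+1)\varepsilon/2}(S)\big)\Big).$$

*Proof.* Put $h=\varepsilon/4$ and $\beta=(3\delta+1)\varepsilon/2$, and write $K=\mathcal R_\varepsilon(S)$ and $K'=\mathcal R_\beta(S)$. Then
$$d_H(X,S)<h,\qquad \beta=\delta(\varepsilon+2h)+2h,\qquad \delta(\beta+2h)<\rho.$$

*The maps.* For each $s\in S$, choose $p(s)\in X$ with $\|p(s)-s\|<h$. Then
$$d_L(p(u),p(v))\le\delta\big(\|u-v\|+2h\big)\qquad(u,v\in S).\tag{2}$$
On the edges of $K'$ this is less than $\rho$, so Lemma 3.2 gives a map $g:K'\to X$. In the other direction, set
$$f(x)=\frac{\sum_s w_s(x)\,e_s}{\sum_s w_s(x)},\qquad w_s(x)=\max\{0,\,h-\|x-s\|\}.$$
The support of $f(x)$ is $S\cap B(x,h)$, which is nonempty and has diameter less than $2h<\varepsilon$. So $f$ is a continuous map $X\to K$.

*First homotopy: $gjf\simeq\mathrm{id}_X$.* Every $s\in\operatorname{supp}f(x)$ satisfies $\|p(s)-x\|<2h$, and hence $d_L(p(s),x)<2\delta h<\rho$. By (1) with $z=x$, we have $d_L(g(f(x)),x)<\rho$. By Lemma 3.1, $[g(f(x)),x]_t$ is the required homotopy.

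*Second homotopy: $jfgj\simeq j$.* Let $a\in K$, $v\in\operatorname{supp}a$ and $u\in\operatorname{supp}f(g(a))$. By (2), and by (1) with $z=p(v)$, we have $d_L(g(a),p(v))\le\delta(\varepsilon+2h)<\rho$. Therefore
$$\|v-u\|\le\|v-p(v)\|+\|p(v)-g(a)\|+\|g(a)-u\|<h+\delta(\varepsilon+2h)+h=\beta.$$
Each of the two supports has diameter at most $\varepsilon\le\beta$, so their union is a simplex of $K'$. Thus $(1-t)f(g(a))+ta$ is a homotopy in $K'$.

*Conclusion.* Consider $g_*:\operatorname{im}j_*\to H_k(X)$. It is surjective because $g_*j_*f_*=\mathrm{id}$. It is injective because $g_*j_*c=0$ implies $j_*c=j_*f_*g_*j_*c=0$. $\square$

**Remark 3.4 (Coefficients, Homotopy Groups, Infinite Samples).** The proof also gives the extensions mentioned in [3].

(a) The last step uses only functoriality and homotopy invariance. In particular, it applies to homology with coefficients in any abelian group.

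(b) For $\pi_k$ with $k\ge1$, base both complexes at $a_0=f(x_0)$, where $x_0\in X$ is arbitrary. A map freely homotopic to the identity induces isomorphisms on $\pi_k$, and freely homotopic maps induce homomorphisms with the same kernel. The last step therefore shows that $g_*$ maps $\operatorname{im}j_*$ isomorphically onto $\pi_k(X,g(a_0))$.

(c) If $S$ is infinite, give the complexes their usual CW topology. Lemma 3.2 is unchanged. Define $f$ by a locally finite partition of unity subordinate to the sets $X\cap B(s,h)$. Since $g(|\sigma|)$ is compact, the second homotopy sends each $|\sigma|\times[0,1]$ into a finite subcomplex, and so it is continuous.

### 3.2. Homology Groups via Čech Complex

The same maps work for Čech complexes. Only the test for being a simplex changes.

**Theorem 3.5 (Reconstruction via Čech Complex).** *Let $X$ be as in Theorem 3.3, let $S\subseteq\mathbb R^N$ be finite, and suppose that*
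$$d_H(X,S)<\varepsilon,\qquad \beta\ge(2\delta+2)\varepsilon,\qquad 2\delta(\beta+\varepsilon)<\rho.$$
*Then, for every $k\ge 0$, the group $H_k(X)$ is isomorphic to the image of $H_k(\mathcal C_\varepsilon(S))\to H_k(\mathcal C_\beta(S))$.*

*Proof.* Follow the proof of Theorem 3.3 with $h=\varepsilon$, $K=\mathcal C_\varepsilon(S)$ and $K'=\mathcal C_\beta(S)$. Edges of $K'$ have length less than $2\beta$, so (2) and Lemma 3.2 give $g:K'\to X$. The map $f$ takes values in $K$ because $\operatorname{supp}f(x)\subseteq B(x,\varepsilon)$. The first homotopy is unchanged, since $2\delta\varepsilon<\rho$.

For the second, let $a\in K$. Choose $c$ with $\operatorname{supp}a\subseteq B(c,\varepsilon)$, and choose $v\in\operatorname{supp}a$. By (1) and (2), $d_L(g(a),p(v))\le4\delta\varepsilon<\rho$, so $\|c-g(a)\|<(4\delta+2)\varepsilon$. The ball of radius $(2\delta+2)\varepsilon$ about the Euclidean midpoint of $c$ and $g(a)$ therefore contains both $B(c,\varepsilon)$ and $B(g(a),\varepsilon)$. Hence $\operatorname{supp}a\cup\operatorname{supp}f(g(a))$ is a simplex of $K'$, and we conclude as before. $\square$

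**Remark 3.6 (The Čech Constants).** The Čech statement in [3] assumes $2\delta(4\delta+1)\varepsilon<\rho$ and takes $\beta=(4\delta+1)\varepsilon$. Under that assumption, Theorem 3.5 gives reconstruction at every $\beta$ in the nonempty interval $[(2\delta+2)\varepsilon,\,4\delta\varepsilon]$. At $\beta=(4\delta+1)\varepsilon$ it requires the slightly stronger inequality $4\delta(2\delta+1)\varepsilon<\rho$, which is also the one invoked in the proof in [3]. We do not prove that case under the weaker printed inequality.

## 4. Geometric Reconstruction

Let $d_\varepsilon$ be the shortest-path metric on the one-skeleton of $\mathcal R_\varepsilon(S)$, with edges weighted by Euclidean length. Let $\widetilde X$ be the union of the convex hulls of all subsets of $S$ of $d_\varepsilon$-diameter at most $5\delta\varepsilon$. This set is called the *shadow*. The planar theorem of [3] asserts that $\widetilde X\simeq X$ when $X\subseteq\mathbb R^2$ has the homotopy type of a finite complex and
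$$d_H(X,S)<\frac\varepsilon3<\frac{\rho}{\delta(15\delta+2)}.\tag{3}$$
This fails, because the convex hull of a short piece of $X$ can meet an intrinsically distant piece.

**Proposition 4.1 (A Shadow with an Extra Cycle).** *There are a polygonal arc $X\subseteq\mathbb R^2$, a finite set $S\subseteq X$ and an $\varepsilon>0$ satisfying (3) for which $\widetilde X$ is not simply connected.*

*Proof.* Let $X$ be the simple polygonal arc with successive vertices
$$(0,3),\quad(0,0),\quad(30,0),\quad(30,30),\quad(1,1).$$
Its distortion is finite. Since $(X,d_L)$ is isometric to an interval, $\rho=\infty$. Set $\varepsilon=8/(5\delta)$. Let $S\subseteq X$ be a finite set that contains the five vertices and $(3,0)$, with consecutive points less than $\varepsilon/3$ apart along $X$. Then (3) holds, $X\subseteq\widetilde X$, and $\|u-v\|\le d_\varepsilon(u,v)\le d_L(u,v)$ for $u,v\in S$.

The points $(0,3),(0,0),(3,0)$ have $d_\varepsilon$-diameter at most $6<5\delta\varepsilon$. Their convex hull contains the segment from $(0,0)$ to $(1,1)$. So $\widetilde X$ contains the whole boundary of the triangle $T$ with vertices $(0,0),(30,0),(30,30)$.

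Every point of $\widetilde X$ is within distance $8$ of $X$. The point $q=(21,9)$ is interior to $T$ and has distance $6\sqrt2>8$ from $X$. Thus $\partial T$ is a loop in $\widetilde X$ that winds once around a point outside $\widetilde X$. $\square$

Komendarczyk, Majhi and Mitra [8] have since given a shadow theorem for planar graphs under additional hypotheses. One of these bounds the scale by a further parameter, the shadow radius.

## 5. Discussion

The proof accounts for both constants in Theorem 3.3. The larger scale $\beta=\delta(\varepsilon+2h)+2h$ leaves room for the straight-line homotopy. The sampling condition $\delta(\beta+2h)<\rho$ allows geodesic coning on the larger complex.

The Vietoris–Rips argument uses nothing about $\mathbb R^N$ beyond the triangle inequality, so it holds in any ambient metric space. From the geometry of $X$ it uses only the distortion bound and a continuous choice of paths $[x,y]_t$ satisfying (ii). These paths need not be unique or shortest.

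## References

1. M. Adamaszek, H. Adams and F. Frick, Metric reconstruction via optimal transport, *SIAM J. Appl. Algebra Geom.* **2** (2018) 597–619.
2. F. Chazal and S. Y. Oudot, Towards persistence-based reconstruction in Euclidean spaces, in *Proc. 24th ACM Sympos. Comput. Geom.* (2008), 232–241.
3. B. T. Fasy, R. Komendarczyk, S. Majhi and C. Wenk, On the reconstruction of geodesic subspaces of $\mathbb R^N$, *Internat. J. Comput. Geom. Appl.* **32** (2022); arXiv:1810.10144.
4. P. Gillespie, Vietoris thickenings and complexes are weakly homotopy equivalent, *J. Appl. Comput. Topol.* **8** (2024).
5. O. Hanner, Some theorems on absolute neighborhood retracts, *Ark. Mat.* **1** (1951) 389–408.
6. J.-C. Hausmann, On the Vietoris–Rips complexes and a cohomology theory for metric spaces, in *Prospects in Topology*, Ann. of Math. Stud. 138 (Princeton University Press, 1995), 175–188.
7. K. Kawamura, S. Majhi and A. Mitra, The shadow of Vietoris–Rips complexes in limits, arXiv:2601.01359.
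8. R. Komendarczyk, S. Majhi and A. Mitra, Vietoris–Rips shadow for Euclidean graph reconstruction, arXiv:2506.01603.
9. R. Komendarczyk, S. Majhi and W. Tran, Topological stability and Latschev-type reconstruction theorems for spaces of curvature bounded above, arXiv:2406.04259.
10. J. Latschev, Vietoris–Rips complexes of metric spaces near a closed Riemannian manifold, *Arch. Math.* **77** (2001) 522–528.
11. S. Oudot and L. Waas, Function-Rips complexes in persistent homotopy theory: Stability and persistent Latschev theorems, arXiv:2603.23460.
12. P. Petersen, A finiteness theorem for metric spaces, *J. Differential Geom.* **31** (1990) 387–395.
13. Ž. Virk, Rips complexes as nerves and a functorial Dowker-nerve diagram, *Mediterr. J. Math.* **18** (2021); arXiv:1906.04028.
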